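\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\varepsilon}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vue}{\bm{u}_\varepsilon}
\newcommand{\tu}{\widetilde{\bm{u}}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vz}{\bm{z}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vf}{\bm{\varphi}}
\newcommand{\vfa}{\bm{\varphi}_{\rm app}}
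\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf A SHORT PROOF\\ THAT A CLOUD OF SMALL RIGID BALLS\\
DOES NOT AFFECT A VISCOUS FLUID}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravin, Feireisl, Roy and Zarnescu recently showed that polynomially many small
rigid balls, which may collide, leave no trace on a viscous incompressible flow
as their radius tends to zero. We give a short, self-contained proof. The test
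functions are built for \emph{frozen} configurations of the balls and are then
interpolated in time, so the clusters formed by the balls never have to be
followed or differentiated. One pointwise estimate yields:

\noindent
$\bullet$ Convergence to a weak solution of the Navier--Stokes system, with the
logarithmic factors removed from the hypotheses.

\noindent
$\bullet$ A rate of convergence to a smooth solution, and convergence of the
centres of the balls to fluid trajectories.
\end{abstract}

{\small\noindent
{\bf 2020 Mathematics Subject Classification:} 35Q30, 74F10, 76D05, 76M50.}

\section{Introduction}
\label{i}

Let $N$ rigid balls $B_n(t)=B(r,\vh_n(t))$, with radius $r$ and constant
densities $\vr^n_S>0$, move in a container $\Omega$ of dimension $d=2,3$. The
rest of the container is filled with a fluid of constant density $\vr_F>0$,
whose velocity and pressure satisfy
\begin{equation}\label{i1}
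\Div\vu=0,\qquad
\vr_F(\partial_t\vu+\vu\cdot\Grad\vu)+\Grad p=\Div\bS(\Ds\vu)+\vr_F\vg .
\end{equation}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, $\bS(\Ds\vu)=2\nu\Ds\vu$
with $\nu>0$, and $\vg$ is a bounded force. The fluid adheres to the balls. We
extend $\vu$ to them by their rigid velocities,
\begin{equation}\label{i2}
\vu(t,x)=\vh_n'(t)+\mathbb{Q}_n(t)\big(x-\vh_n(t)\big)\quad\mbox{in }B_n(t),
\qquad \mathbb{Q}_n(t)\ \mbox{skew-symmetric}.
\end{equation}
Each ball obeys Newton's laws under the action of $\vg$ and of the fluid stress.

\subsection{Dynamic homogenization}

The question is how fast $N$ may grow as $r\to0$ if the limit is still to solve
\eqref{i1} in all of $\Omega$. For fixed obstacles this is the homogenization
problem studied by Allaire \cite{All}. A single moving body was treated by
Lacave and Takahashi \cite{LT} and by He and Iftimie \cite{HI}, among others,
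and Bravin and Ne\v{c}asov\'a \cite{BN} identified its limit trajectory.
Feireisl, Roy and Zarnescu \cite{FRZ} allowed a number of bodies of order
$|\log r|$. The closest work is that of Bravin, Feireisl, Roy and Zarnescu
\cite{BFRZ}, who reached $N\approx r^{-d/5}$, up to a logarithm, for densities
that may grow moderately. Our purpose is to give a simpler proof of their result.

The difficulty is to approximate a solenoidal test function by one that is
rigid near every ball. Following \cite{BFRZ}, we make it equal to a single
constant on each cluster of nearby balls, we use that a cluster has diameter
$O(Nr)$, and we cut off a potential in order to keep the divergence zero.
Clusters, however, merge and split, whereas a test function must be
differentiable in time. In \cite{BFRZ} this is resolved by introducing a cluster
distance, proving that it is Lipschitz in the configuration, forming
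exponentially weighted barycentres, estimating their derivatives, and gluing
with a moving partition of unity.

These steps can be avoided by two observations.
\begin{enumerate}
\item A test function that is constant on the $3r$-neighbourhood of each centre
remains admissible while the balls move by at most $r$. We therefore need it
only for a discrete set of frozen configurations, and there the clusters are
just connected components.
\item The admissible functions at a given time form a \emph{linear space}. We
may therefore pass from one frozen test function to the next by a convex
combination, even if their clusters are unrelated.
\end{enumerate}
We choose the time steps so that the maximal speed has integral about $r$ over
each of them. The interpolation then costs a factor ${\rm speed}/r$, which is
no more than the cost of differentiating a cut-off attached to a single ball.
We take the potential from the classical Poincar\'e lemma. Its explicit form
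needs only $C^1$ data and respects a flat wall, so the problem does not have to
be transferred to a torus.

Freezing a moving domain on short time intervals is a familiar device in
compactness proofs, see Fujita and Sauer \cite{FS} and San Mart\'in,
Starovoitov and Tucsnak \cite{SST}. What we add is its quantitative use, with
steps adapted to the speed, in the construction of test functions. The bound on
the speed of a ball is the one used in \cite{FRZ}, and the use of relative
energy to identify trajectories comes from \cite{BN,BFRZ}. Both arguments are
given in full below. Beyond elementary functional analysis, we use only the
inequalities of Korn, Sobolev and Gr\"onwall and the Rellich theorem.

\subsection{Organization of the paper}

Section \ref{m} contains the weak formulation and the two theorems, and
compares them with \cite{BFRZ}. The test functions are constructed in Section
\ref{A}. Section \ref{w} proves the main theorem, on convergence to a weak
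solution. Section \ref{T} applies the same construction to smooth limits.

\section{Main results}
\label{m}

\subsection{Geometry of the physical space}

As in \cite{BFRZ}, the container is the slab
\[
\Omega=\mathbb{T}^{d-1}\times(0,H),\qquad \mathbb{T}=\R/2L\mathbb{Z},
\]
with complete slip on the two walls. Trajectories are lifted to $\R^d$ when
convenient. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,2}$ for the norms of
$L^p(\Omega)$ and $W^{1,2}(\Omega)$, and set
\begin{align*}
\cV&=\big\{\vw\in W^{1,2}(\Omega;\R^d)\ \big|\ \Div\vw=0,\
w_d|_{\partial\Omega}=0\big\},\\
\cT&=\big\{\vf\in C^1([0,T]\times\oO;\R^d)\ \big|\ \vf(t,\cdot)\in\cV
\mbox{ for all }t\big\}.
\end{align*}
The solid region is $\cS(t)=\bigcup_{n=1}^NB_n(t)$.

\subsection{Weak solutions}

Fix $\vg\in L^\infty((0,T)\times\Omega;\R^d)$ and abbreviate
\[
\cM[\vr,\vu;\vf]=\intO{\Big[\vr\vu\cdot\partial_t\vf
+\vr(\vu\otimes\vu):\Grad\vf-\bS(\Ds\vu):\Grad\vf+\vr\vg\cdot\vf\Big]}.
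\]

\begin{Definition}[\bf Weak solution]\label{D1}
We call $(\vr,\vu,(\vh_n)_{n=1}^N)$ a \emph{weak solution} with data
$\vr_0=\vr(0,\cdot)$ and $\vu_0\in L^2(\Omega;\R^d)$ if it has the following
properties.
\begin{itemize}
\item {\bf Regularity.} $\vr\in C([0,T];L^1(\Omega))$,
$\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;\cV)$, $\vh_n\in W^{1,\infty}(0,T)$.
\item {\bf Compatibility.} The balls lie in $\Omega$, $\vr=\vr^n_S$ in $B_n(t)$,
$\vr=\vr_F$ outside $\cS(t)$, and \eqref{i2} holds for a.a.\ $t$.
\item {\bf Mass conservation.} For $\phi\in C^1([0,T]\times\oO)$ and a.a.\ $\tau$,
\begin{equation}\label{m1}
\intO{\vr\phi(\tau)}-\intO{\vr_0\phi(0)}
=\int_0^\tau\!\!\intO{\vr(\partial_t\phi+\vu\cdot\Grad\phi)}\dt .
\end{equation}
\item {\bf Balance of momentum.} If $\vf\in\cT$ and $\Ds\vf(t,\cdot)=0$ near
$\overline{\cS(t)}$ for every $t$, then for a.a.\ $\tau$,
\begin{equation}\label{m2}
\intO{\vr\vu\cdot\vf(\tau)}-\intO{\vr_0\vu_0\cdot\vf(0)}
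=\int_0^\tau\cM[\vr,\vu;\vf]\dt .
\end{equation}
\item {\bf Energy inequality.} For a.a.\ $\tau$,
\begin{equation}\label{m3}
\frac12\intO{\vr|\vu|^2(\tau)}+\int_0^\tau\!\!\intO{\bS(\Ds\vu):\Grad\vu}\dt
\le\frac12\intO{\vr_0|\vu_0|^2}+\int_0^\tau\!\!\intO{\vr\vg\cdot\vu}\dt .
\end{equation}
\end{itemize}
\end{Definition}

These relations follow from the distributional ones in
\cite[Definition 2.1]{BFRZ} by a cut-off in time.\footnote{The initial energy
is printed there without the factor $\frac12$, although the relative energy
argument in \cite{BFRZ} uses that factor. It plays no role in Theorem \ref{T1}.}
Collisions are allowed. For existence see \cite{BFRZ25} and
\cite[Section 3]{BFRZ}. A \emph{weak solution of the Navier--Stokes system} is a
field $\vu\in L^\infty(0,T;L^2)\cap L^2(0,T;\cV)$ that satisfies \eqref{m2} with
$\vr=\vr_0=\vr_F$ for every $\vf\in\cT$.

\subsection{Main results}

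Let $\ep\to0$ along a sequence. We consider weak solutions
$(\vre,\vue,(\vh_{n,\ep})_n)$ with data $\vr_{0,\ep},\vu_{0,\ep}$, having
$N_\ep\ge1$ balls of radius $r_\ep\to0$ and densities
$0<\vr_S^{n,\ep}\le\ovr_\ep$. All errors are measured by one number,
\begin{equation}\label{m4}
\eta_\ep=N_\ep^{5/2}\,r_\ep^{d/2}+\ovr_\ep\,N_\ep^{11/6}\,r_\ep^{2d/3}.
\end{equation}
The symbol $\lesssim$ hides constants independent of $\ep$, of time, and of the
number, size and position of the balls.

\begin{Theorem}[\bf Asymptotic limit]\label{T1}
Suppose that $\eta_\ep\to0$ and that
$\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep}\to\sqrt{\vr_F}\,\vu_0$ weakly in
$L^2(\Omega;\R^d)$.

Then $\vre\to\vr_F$ in $C([0,T];L^\gamma(\Omega))$ for $\gamma=\frac32$, and for
every $\gamma\geq1$ such that $\ovr_\ep^{\,\gamma}N_\ep r_\ep^d\to0$. Along a
subsequence,
\begin{align*}
\vue&\to\vu&&\mbox{weakly in }L^2(0,T;W^{1,2})\mbox{ and strongly in }
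L^2((0,T)\times\Omega),\\
\sqrt{\vre}\,\vue&\to\sqrt{\vr_F}\,\vu&&\mbox{weakly-(*) in }L^\infty(0,T;L^2),
\end{align*}
where $\vu$ is a weak solution of the Navier--Stokes system with datum $\vu_0$.
If the densities $\vr_S^{n,\ep}$ are bounded away from zero, then also
$\vue\to\vu$ weakly-(*) in $L^\infty(0,T;L^2)$.
\end{Theorem}

\begin{Theorem}[\bf Convergence to a smooth limit]\label{T2}
Let $\vu\in\cT$ be a weak solution of the Navier--Stokes system with datum
$\vu_0=\vu(0,\cdot)$. Suppose that $\eta_\ep\to0$ and
$E_\ep:=\intO{\vr_{0,\ep}|\vu_{0,\ep}-\vu_0|^2}\to0$.

Then $\vre$ converges as in Theorem \ref{T1},
$\sqrt{\vre}\,\vue\to\sqrt{\vr_F}\,\vu$ in $L^\infty(0,T;L^2)$, and for small $\ep$
\begin{equation}\label{m5}
\esssup_{(0,T)}\intO{\vre|\vue-\vu|^2}+\int_0^T\|\vue-\vu\|_{1,2}^2\dt
\lesssim E_\ep+\eta_\ep^2 .
\end{equation}
Let $\alpha=1$ if $d=3$, and let $\alpha\in(0,1]$ be arbitrary if $d=2$. If
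$\vh_n:[0,T]\to\oO$ solves $\vh_n'=\vu(t,\vh_n)$, then, uniformly in $n\le N_\ep$,
\begin{equation}\label{m6}
\|\vh_{n,\ep}-\vh_n\|_{W^{1,2}(0,T)}^2\lesssim
|\vh_{n,\ep}(0)-\vh_n(0)|^2+r_\ep^{-\alpha}\big(E_\ep+\eta_\ep^2\big).
\end{equation}
\end{Theorem}

\subsection{Comparison with the earlier statements}

We check that the hypotheses in \cite{BFRZ} imply ours. The index $\ep$ is omitted.

\medskip\noindent{\bf The asymptotic limit.}
In \cite[Theorem 2.2]{BFRZ} it is assumed that $N|\log r|^{4/5}r^{d/5}\to0$, so
the first term of $\eta$ tends to zero. The second assumption depends on $d$.
\begin{itemize}
\item For $d=3$ it is $N\ovr^{\,q}|\log r|^{6/11}r^{12/11}\to0$ for some
$q>\frac6{11}$. Since $\ovr^{\,6/11}\le1+\ovr^{\,q}$, this gives
$\ovr N^{11/6}r^2\to0$. For $\gamma=\frac{11q}4>\frac32$ we also get
$\ovr^{\,\gamma}Nr^3\le(\ovr^{\,q}Nr^{12/11})^{11/4}\to0$.
\item For $d=2$ it is $N(\ovr|\log r|)^{q/(q+1)}r^{1/(q+1)}\to0$ for some $q>1$.
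Since $Nr\le1$, this gives $\ovr N^2r\le\ovr N(Nr)^{1/q}\to0$, and hence
$\ovr N^{11/6}r^{4/3}=o(r^{1/3})$. We take $\gamma=\frac32$.
\end{itemize}
In both cases $\eta\to0$ and the densities converge with an exponent
$\gamma>\frac d2$, as asserted there.

\medskip\noindent{\bf The smooth limit.}
In \cite[Theorem 2.3]{BFRZ} the limit is a classical solution, the initial
centres converge, and $E=o(r^\alpha)$, with $\alpha=1$ if $d=3$ and some
$\alpha>0$ if $d=2$.
\begin{itemize}
\item For $d=3$ the remaining hypotheses imply
$Nr^{2/5}+N\ovr^{\,6/11}r^{9/11}\to0$. This says exactly that $\eta^2=o(r)$, and
it allows $\gamma=2$.
\item For $d=2$ they imply the conditions above together with
$Nr^{(2-\delta)/5}\to0$ for some $\delta>0$. Thus
$\eta^2=o(r^{\min\{\delta,2/3\}})$.
\end{itemize}
After decreasing $\alpha$ if $d=2$, the right-hand sides of \eqref{m5} and
\eqref{m6} tend to zero. This gives all the conclusions of that theorem.

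\begin{Remark}[\bf Very light balls]\label{R1}
In \cite[Theorem 2.2]{BFRZ}, weak-(*) convergence in $L^\infty(0,T;L^2)$ is
stated for $\vue$ itself. If the hypothesis $0<\vr_S^{n,\ep}$ is understood as a
uniform lower bound, Theorem \ref{T1} gives this. Otherwise that clause needs
the weight $\sqrt{\vre}$, because $\vue$ can be unbounded in this space.

To see this, take one ball $B=B(r,c)$ in the middle of the slab, with
$\vr_S\to0$. Let $\vu_{0,\ep}=\mathbf{1}_B\,\mathbb{Q}(x-c)$, with $\mathbb{Q}$
skew-symmetric and $\|\vu_{0,\ep}\|_2=\vr_S^{-1/4}$. The initial energy tends to
zero. If $\chi$ is a cut-off equal to $1$ near $[0,r]$, then
$\vf=\chi(|x-c|)\,\mathbb{Q}(x-c)$ is admissible in \eqref{m2} for short times.
Letting $\tau\to0$ gives
$\intO{\vr_{0,\ep}\vu_{0,\ep}\cdot\vf}\le
\|\vue\|_{L^\infty(0,T;L^2)}\|\vr_{0,\ep}\vf\|_2$.
Letting $\chi$ decrease to $\mathbf{1}_{[0,r]}$, we find
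$\|\vue\|_{L^\infty(0,T;L^2)}\ge\vr_S^{-1/4}\to\infty$.
\end{Remark}

\section{Approximate test functions}
\label{A}

This section does not use the equations. We assume
\begin{equation}\label{A1}
8Nr<\min\{L,H\},\qquad r\le T,
\end{equation}
and fix $\vf\in\cT$. Constants depend only on $d$ and $\|\vf\|_{C^1}$.

\subsection{Balls at rest}

\begin{Lemma}[\bf Frozen configuration]\label{L1}
Let $X\subset\Omega$ consist of at most $N$ points, and let $U_s$ be its open
$s$-neighbourhood in $\mathbb{T}^{d-1}\times\R$. There is $\vf^X\in\cT$ such
that $\Grad\vf^X=0$ in $U_{3r}\cap\oO$ and, in $[0,T]\times\oO$,
\begin{equation}\label{A2}
\frac{|\vf^X-\vf|}{r}+|\nabla_{t,x}(\vf^X-\vf)|\lesssim
\begin{cases}N&\mbox{if }x\in U_{3r},\\
N^2&\mbox{if }x\in U_{4r}\setminus U_{3r},\\
0&\mbox{otherwise.}\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
Mollifying the indicator of $U_{7r/2}$ at scale $r/4$ gives
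$\zeta\in C_c^\infty(U_{4r})$ with $\zeta=1$ in $U_{3r}$ and
$|\Grad^k\zeta|\lesssim r^{-k}$ for $k=0,1,2$. Outside $U_{4r}$ we put
$\vf^X=\vf$.

Let $K$ be a connected component of $U_{4r}$. It is a connected union of at
most $N$ open balls of radius $4r$, so any two of its points are less than
$8Nr$ apart. By \eqref{A1} it meets at most one wall. Choose
$x_K\in K\cap\oO$, \emph{on the wall if $K$ meets one}. Again by \eqref{A1}, the
set $B(8Nr,x_K)\cap\oO$ can be viewed as a convex subset of $\R^d$. On this set
write $y=x-x_K$ and define
\[
\vb(t,x)=\vf(t,x)-\vf(t,x_K),\qquad
\va(t,x)=\int_0^1s^{d-2}\,\vb(t,x_K+sy)\ds,\qquad
\bA_{ij}=a_iy_j-y_ia_j .
\]
These functions are $C^1$ in $(t,x)$, and $\Div\va=0$ because $\Div\vb=0$. Taking
the divergence row by row, we obtain the Poincar\'e formula
\[
\Div\bA=y\cdot\Grad\va+(d-1)\va
=\int_0^1\frac{\rm d}{{\rm d}s}\Big(s^{d-1}\,\vb(t,x_K+sy)\Big)\ds=\vb .
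\]
In $K\cap\oO$ we set
\begin{equation}\label{A3}
\vf^X=\vf-\Div(\zeta\bA)=\vf-\zeta\vb-\bA\Grad\zeta .
\end{equation}
Since $\zeta$ vanishes near $\partial K$, the resulting field is $C^1$ on
$[0,T]\times\oO$. It is solenoidal because $\zeta\bA$ is skew-symmetric. If
$x\in K\cap\partial\Omega$, the segment from $x_K$ to $x$ lies in the wall. Hence
$y_d=b_d=a_d=0$ at $x$, the last row of $\bA$ vanishes there, and
$\varphi^X_d=0$. Thus $\vf^X\in\cT$.

As $|y|<8Nr$, we have
\[
|\vb|+|\va|\lesssim Nr,\qquad
|\nabla_{t,x}\vb|+|\nabla_{t,x}\va|\lesssim1,\qquad
|\bA|\lesssim(Nr)^2,\qquad|\nabla_{t,x}\bA|\lesssim Nr .
\]
Inserted in \eqref{A3}, these give the bound $N^2$ in \eqref{A2}. In
$K\cap U_{3r}$ we have $\vf^X=\vf-\vb=\vf(t,x_K)$. This gives $\Grad\vf^X=0$ and
the bound $N$.
\end{proof}

\subsection{Balls in motion}

Let $\vh_1,\dots,\vh_N:[0,T]\to\Omega$ be any Lipschitz curves. Put
\[
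V(t)=1+\max_n|\vh_n'(t)|,\qquad
m(t,x)=\begin{cases}N&\mbox{if }x\in\cS(t),\\
N^2&\mbox{if }x\in\bigcup_nB(5r,\vh_n(t))\setminus\cS(t),\\
0&\mbox{otherwise.}\end{cases}
\]

\begin{Proposition}[\bf Order of approximation]\label{P1}
There are $\vfa\in\cT$ and a function $\Lambda=\Lambda(t)\ge1$ with
$\|\Lambda\|_{L^2(0,T)}\le\|V\|_{L^2(0,T)}$ such that $\Grad\vfa(t,\cdot)=0$ in
$\oO\cap\bigcup_nB(2r,\vh_n(t))$ for every $t$, and $\vz=\vfa-\vf$ satisfies
\begin{equation}\label{A4}
\frac{|\vz|}{r}+|\Grad\vz|+\frac{|\partial_t\vz|}{\Lambda}\lesssim m
\qquad\mbox{in }[0,T]\times\oO .
\end{equation}
\end{Proposition}

\begin{proof}
Since $\int_0^TV\dt\ge T\ge r$, we can choose $0=t_0<\dots<t_J=T$ so that the
intervals $I_j=[t_j,t_{j+1}]$ satisfy
\[
\frac r2\le\int_{I_j}V\dt\le r .
\]
On $I_j$ let $\Lambda$ be the mean value of $V$ over $I_j$ (at a node, take the
larger of the two values). Then $\Lambda\ge1$, $|I_j|^{-1}\le2\Lambda/r$ on $I_j$,
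and $\|\Lambda\|_{L^2}\le\|V\|_{L^2}$ by Jensen's inequality.

Let $\vf^j=\vf+\vz^j$ be the field given by Lemma \ref{L1} for
$X=\{\vh_1(t_j),\dots,\vh_N(t_j)\}$. With $\theta(s)=3s^2-2s^3$, define
\begin{equation}\label{A5}
\vfa=(1-\theta_j)\,\vf^j+\theta_j\,\vf^{j+1}\quad\mbox{for }t\in I_j,
\qquad\theta_j(t)=\theta\Big(\frac{t-t_j}{|I_j|}\Big).
\end{equation}
Since $\theta(0)=0$, $\theta(1)=1$ and $\theta'(0)=\theta'(1)=0$, we have
$\vfa\in\cT$.

Let $t\in I_j$ and $k\in\{j,j+1\}$. Then $|\vh_n(t)-\vh_n(t_k)|\le r$, so
\[
B(2r,\vh_n(t))\subset B(3r,\vh_n(t_k)),\qquad
B(4r,\vh_n(t_k))\subset B(5r,\vh_n(t)).
\]
By Lemma \ref{L1}, $\Grad\vf^k(t,\cdot)$ vanishes in each $B(2r,\vh_n(t))\cap\oO$,
and $r^{-1}|\vz^k|+|\nabla_{t,x}\vz^k|\lesssim m$ at time $t$. Both properties
pass to the convex combination \eqref{A5}, except that $\partial_t\vz$ contains
one more term. That term satisfies
\[
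|\theta_j'\,(\vz^{j+1}-\vz^j)|\lesssim\frac{\Lambda}{r}\,r\,m=\Lambda m .\qedhere
\]
\end{proof}

\section{Convergence to a weak solution -- proof of Theorem \ref{T1}}
\label{w}

We omit the index $\ep$ from $N,r,\ovr,\eta$ and take $\ep$ small. Then
$N^5r^d\le1$ and $r\le1$, so
\begin{equation}\label{w1}
N^{17/6}r^{2d/3}=N^{5/2}r^{d/2}(N^2r^d)^{1/6}\le N^{5/2}r^{d/2}\le\eta .
\end{equation}
In particular we may assume $\ovr\ge\max\{1,\vr_F\}$, since this changes $\eta$
by at most a constant factor. Moreover $(Nr)^5\le N^5r^d\to0$, so \eqref{A1} holds.

\subsection{Uniform bounds}

We have $|\cS(t)|\lesssim Nr^d$ and $|\vre-\vr_F|\le\ovr\,\mathbf{1}_{\cS(t)}$.
Therefore $\|\vre-\vr_F\|_\gamma^\gamma\lesssim\ovr^{\,\gamma}Nr^d$ for every
$t$, and
\begin{equation}\label{w2}
|\cS(t)|^{2/3}+\|\vre-\vr_F\|_{3/2}\lesssim\ovr\,(Nr^d)^{2/3}\le\eta .
\end{equation}
This proves the claims about the density. We shall also use the consequence
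$\|\sqrt{\vre}-\sqrt{\vr_F}\|_2^2\le\|\vre-\vr_F\|_1\lesssim\eta$.

Let $\vw\in W^{1,2}(\Omega;\R^d)$. Splitting $\Omega$ into its fluid and solid
parts, and using $W^{1,2}\subset L^6$, we get
\begin{equation}\label{w3}
\|\vw\|_2^2\le\frac1{\vr_F}\intO{\vre|\vw|^2}+|\cS(t)|^{2/3}\|\vw\|_6^2
\lesssim\intO{\vre|\vw|^2}+\eta\|\vw\|_{1,2}^2 .
\end{equation}
Korn's inequality $\|\vw\|_{1,2}\lesssim\|\vw\|_2+\|\Ds\vw\|_2$ now gives, for
small $\eta$,
\begin{equation}\label{w4}
\|\vw\|_{1,2}^2\lesssim\intO{\vre|\vw|^2}+\intO{\bS(\Ds\vw):\Grad\vw}.
\end{equation}
The initial energy and the total mass are bounded. Hence \eqref{m3},
Gr\"onwall's lemma and \eqref{w4} yield
\begin{equation}\label{w5}
\|\sqrt{\vre}\,\vue\|_{L^\infty(0,T;L^2)}+\|\vue\|_{L^2(0,T;W^{1,2})}\lesssim1 .
\end{equation}

\subsection{Rigid velocities and the approximation error}

The rotational part of \eqref{i2} has zero mean over the ball, so
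$\vh_{n,\ep}'=\fint_{B_n(t)}\vue\dx$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{w6}
\Big|\fint_{B_n(t)}\vw\dx\Big|\lesssim r^{-d/p}\|\vw\|_{1,2}
\qquad\mbox{for $p=6$, and for every $p\in[1,\infty)$ if $d=2$.}
\end{equation}
With $p=6$ and \eqref{w5}, this gives $\|V\|_{L^2(0,T)}\lesssim r^{-d/6}$.

Fix $\vf\in\cT$ and let $\vfa=\vf+\vz$ be given by Proposition \ref{P1}. It is
admissible in \eqref{m2}. From the definition of $m$ and from \eqref{w1},
\[
\|m\|_2\lesssim N^2(Nr^d)^{1/2}\le\eta,\qquad
\|\vre m\|_{6/5}\lesssim(N^2+\ovr N)(Nr^d)^{5/6}\lesssim r^{d/6}\eta .
\]
Also $\sqrt{\vre}\,r\lesssim1$, because $\ovr r^2\le\eta$. Thus \eqref{A4} implies
\begin{equation}\label{w7}
\sup_{t\in[0,T]}\Big(\|\vz\|_{1,2}+\|\sqrt{\vre}\,\vz\|_2\Big)
+\|\vre\,\partial_t\vz\|_{L^2(0,T;L^{6/5})}\lesssim\eta .
\end{equation}

\subsection{Removing the balls from the momentum balance}

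Since $\Grad\vfa=0$ in $\cS(t)$, we have $\vre\Grad\vfa=\vr_F\Grad\vfa$.
Consequently
\begin{align*}
\cM[\vre,\vue;\vfa]-\cM[\vr_F,\vue;\vf]
&=\intO{\vue\cdot\big(\vre\partial_t\vz+(\vre-\vr_F)\partial_t\vf\big)}\\
&\quad+\intO{\big(\vr_F\,\vue\otimes\vue-\bS(\Ds\vue)\big):\Grad\vz}\\
&\quad+\intO{\vg\cdot\big(\vre\vz+(\vre-\vr_F)\vf\big)}.
\end{align*}
By \eqref{w2} and \eqref{w7}, the right-hand side is at most a constant times
\[
\|\vue\|_6\big(\|\vre\partial_t\vz\|_{6/5}+\eta\big)
+\eta\big(\|\vue\|_4^2+\|\Grad\vue\|_2+1\big),
\]
which is $O(\eta)$ in $L^1(0,T)$ by \eqref{w5} and \eqref{w7}. In the same way,
\[
\Big|\intO{\big(\vre\vue\cdot\vfa-\vr_F\vue\cdot\vf\big)}\Big|
\le\|\sqrt{\vre}\,\vue\|_2\|\sqrt{\vre}\,\vz\|_2
+\|\vre-\vr_F\|_{3/2}\|\vue\|_3\|\vf\|_\infty
\]
is $O(\eta)$ in $L^2(0,T)$. Finally,
$\sqrt{\vr_{0,\ep}}\,\vfa(0)\to\sqrt{\vr_F}\,\vf(0)$ strongly in $L^2$ by
\eqref{w2} and \eqref{w7}, so the initial term in \eqref{m2} converges. We
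conclude that for every $\vf\in\cT$,
\begin{equation}\label{w8}
\vr_F\intO{\vue\cdot\vf(\tau)}=\vr_F\intO{\vu_0\cdot\vf(0)}
+\int_0^\tau\cM[\vr_F,\vue;\vf]\dt+R_\ep(\tau),
\end{equation}
where $R_\ep\to0$ in $L^2(0,T)$. The balls no longer appear.

\subsection{Strong convergence of velocities}

Pass to a subsequence with $\vue\to\vu$ weakly in $L^2(0,T;\cV)$. Smooth fields
are dense in $\cV$: reflect across the walls, evenly in the horizontal
components and oddly in the vertical one, and mollify. So there is an
$L^2$-orthonormal sequence of smooth fields $\bm{e}_k\in\cV$ whose span is dense
in $\cV$. Let $P_M$ be the $L^2$-projection onto the first $M$ of them. The unit
ball of $\cV$ is compact in $L^2$, and therefore
\begin{equation}\label{w9}
\|\vw-P_M\vw\|_2\le\delta_M\|\vw\|_{1,2}\quad\mbox{for }\vw\in\cV,
\qquad\delta_M\to0 .
\end{equation}

Take $\vf=\bm{e}_k$ in \eqref{w8}. By \eqref{w5}, $\cM[\vr_F,\vue;\bm{e}_k]$ is
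bounded in $L^1(0,T)$. Its primitive is thus bounded in $W^{1,1}(0,T)$ and
precompact in $L^2(0,T)$. It follows that $P_M\vue\to P_M\vu$ strongly in
$L^2((0,T)\times\Omega)$ for every $M$. By \eqref{w5} and \eqref{w9},
\[
\vue\to\vu\quad\mbox{strongly in }L^2((0,T)\times\Omega).
\]
Hence $\sqrt{\vre}\,\vue\to\sqrt{\vr_F}\,\vu$ in $L^1((0,T)\times\Omega)$. By
\eqref{w5} the convergence is also weak-(*) in $L^\infty(0,T;L^2)$, and $\vu$
belongs to that space. If the densities are bounded away from zero, then
\eqref{w5} bounds $\vue$ itself in $L^\infty(0,T;L^2)$, so $\vue\to\vu$
weakly-(*) there.

Finally, $\vue\otimes\vue\to\vu\otimes\vu$ in $L^1((0,T)\times\Omega)$, and the
other terms of \eqref{w8} are linear in $\vue$. Letting $\ep\to0$ in \eqref{w8}
shows that $\vu$ is a weak solution of the Navier--Stokes system. This proves
Theorem \ref{T1}.\qed

\section{Convergence to a strong solution -- proof of Theorem \ref{T2}}
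\label{T}

The initial energy is bounded, so \eqref{w2}--\eqref{w7} remain valid. Apply
Proposition \ref{P1} to $\vf=\vu$, and write
\[
\tu=\vu_{\rm app}=\vu+\vz,\qquad\vw=\vue-\tu,\qquad\cE(t)=\intO{\vre|\vw|^2}.
\]
By \eqref{w7}, $\cE_0:=\intO{\vr_{0,\ep}|\vu_{0,\ep}-\tu(0)|^2}\lesssim E_\ep+\eta^2$.

\medskip\noindent{\bf Step 1: Relative energy.}
Add \eqref{m3} to \eqref{m1} with $\phi=\frac12|\tu|^2$, and subtract \eqref{m2}
with $\vf=\tu$. For a.a.\ $\tau$ this gives
\begin{multline*}
\frac12\cE(\tau)+\int_0^\tau\!\!\intO{\bS(\Ds\vw):\Grad\vw}\dt\\
\le\frac12\cE_0-\int_0^\tau\!\!\intO{\Big[\vre(\partial_t\tu+\vue\cdot\Grad\tu-\vg)
\cdot\vw+\bS(\Ds\tu):\Grad\vw\Big]}\dt .
\end{multline*}
Since $\vu$ is a $C^1$ weak solution, for a.a.\ $t$ we have
\[
\intO{\Big[\vr_F(\partial_t\vu+\vu\cdot\Grad\vu-\vg)\cdot\bm{e}
+\bS(\Ds\vu):\Grad\bm{e}\Big]}=0
\]
for every $\bm{e}=\bm{e}_k$, and hence for every $\bm{e}\in\cV$. We add this
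identity with $\bm{e}=\vw(t)$, and use $\vre\Grad\tu=\vr_F\Grad\tu$, to obtain
\begin{multline}\label{s1}
\frac12\cE(\tau)+\int_0^\tau\!\!\intO{\bS(\Ds\vw):\Grad\vw}\dt\\
\le\frac12\cE_0-\int_0^\tau\!\!\intO{\Big[\bm{f}\cdot\vw+\bS(\Ds\vz):\Grad\vw
+\vr_F(\vw\cdot\Grad\tu)\cdot\vw\Big]}\dt ,
\end{multline}
where
\[
\bm{f}=\vre\partial_t\vz+(\vre-\vr_F)(\partial_t\vu-\vg)
+\vr_F(\tu\cdot\Grad\vz+\vz\cdot\Grad\vu).
\]

\medskip\noindent{\bf Step 2: The remainder.}
Since $\|\tu\cdot\Grad\vz\|_{6/5}\le\|\tu\|_3\|\Grad\vz\|_2$, the bounds
\eqref{w2} and \eqref{w7} give $\|\bm{f}\|_{L^2(0,T;L^{6/5})}\lesssim\eta$. By
\eqref{w3} and \eqref{w7},
\[
\Big|\intO{(\vw\cdot\Grad\tu)\cdot\vw}\Big|
\le\|\Grad\vu\|_\infty\|\vw\|_2^2+\|\Grad\vz\|_2\|\vw\|_4^2
\lesssim\cE+\eta\|\vw\|_{1,2}^2 .
\]
Using \eqref{w4} on the left of \eqref{s1}, we arrive at
\[
\cE(\tau)+\int_0^\tau\|\vw\|_{1,2}^2\dt\lesssim\cE_0
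+\int_0^\tau\Big(\cE+\big(\|\bm{f}\|_{6/5}+\eta\big)\|\vw\|_{1,2}
+\eta\|\vw\|_{1,2}^2\Big)\dt .
\]
For small $\eta$, Young's inequality lets us absorb $\|\vw\|_{1,2}$ into the
left-hand side. Gr\"onwall's lemma then gives \eqref{m5} with $\vw$ in place of
$\vue-\vu$. Since $\vue-\vu=\vw+\vz$, \eqref{m5} itself follows from \eqref{w7}.
Together with $\sup_t\|(\sqrt{\vre}-\sqrt{\vr_F})\vu\|_2^2\lesssim\eta$, it shows
that $\sqrt{\vre}\,\vue\to\sqrt{\vr_F}\,\vu$ in $L^\infty(0,T;L^2)$.

\medskip\noindent{\bf Step 3: Trajectories.}
Apply \eqref{w6} with $p=2d/\alpha$ to $\vue-\vu$. Since $\vu$ is Lipschitz,
\begin{align*}
|\vh_{n,\ep}'-\vh_n'|
&\le\Big|\fint_{B_n(t)}(\vue-\vu)\dx\Big|
+\Big|\fint_{B_n(t)}\vu\dx-\vu(t,\vh_n)\Big|\\
&\lesssim r^{-\alpha/2}\|\vue-\vu\|_{1,2}+r+|\vh_{n,\ep}-\vh_n| .
\end{align*}
Here $r\le r^{-\alpha/2}\eta$, because $\eta\ge r^{d/2}$. Gr\"onwall's lemma and
\eqref{m5} now give \eqref{m6}. This proves Theorem \ref{T2}.\qed

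\end{document}
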